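\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \it}{\par\medskip}

\begin{document}

\title{Convex hulls of closed curves, the Bonnesen--Fenchel problem
and Petrie polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In 1934 Bonnesen and Fenchel posed the following problem:
{\it among closed space curves of a given length, find the one whose convex
hull has the greatest volume} \cite{bf}; see also \cite[A28]{cfg} and \cite{zal}.
It is a spatial version of the isoperimetric problem.

Sharp results are known under additional hypotheses.
Egerv\'ary \cite{ege} treated open arcs that meet every plane at most three
times, and Schoenberg \cite{sch} treated closed curves in $\R^{2n}$ that meet
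every hyperplane at most $2n$ times. In $\R^3$ there are no closed curves of this
kind. Melzak \cite{mel} solved the problem in a class of curves with two planes
of symmetry, and his curve is the expected answer in general.

Little is known about an arbitrary closed curve. Let $L$ be its length and $V$
the volume of its convex hull. The general estimates are due to Tilli
\cite{til}. They do not use the closedness of the curve; they give $V\le L^3/36$,
and the inequality behind them can give at best $V\le\pi L^3/288\approx L^3/92$
(see Section 3). Bohr, Markvorsen and Raffaelli \cite{bmr} obtained $V<L^3/48$
for curves with exactly four vertices that lie on the boundary of their convex hull.

We will prove the following estimate.

\begin{claim}{Theorem 1}
Every closed rectifiable curve in $\R^3$ satisfies
$$
V\le\frac{\pi L^3}{630}<\frac{L^3}{200}.
$$
There is a closed curve with $V>L^3/264$.
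\end{claim}

Thus the least length of a closed curve whose convex hull has unit volume lies
between $5.85$ and $6.42$. This determines the constant of the Bonnesen--Fenchel
problem to within $10\%$ in length. It does not solve the Euclidean problem: we
do not prove that Melzak's curve is optimal.

For the taxicab metric we solve the problem completely, in every dimension.
Let $\ell_i$ be the total variation of the $i$-th coordinate along a closed curve
in $\R^d$, so that $\ell=\ell_1+\dots+\ell_d$ is its taxicab length.
A {\it Petrie polygon} of a coordinate box is a closed polygon with consecutive
sides
$$
v_1,\dots,v_d,-v_1,\dots,-v_d,
$$
where $v_1,\dots,v_d$ are nonzero vectors parallel to distinct coordinate axes.

\begin{claim}{Theorem 2}
The volume of the convex hull of a closed rectifiable curve in $\R^d$, $d\ge2$,
satisfies
$$
V\le\frac{\ell_1\cdots\ell_d}{2\cdot d!}.
$$
If all $\ell_i$ are positive, equality holds exactly for the Petrie polygons of
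coordinate boxes. Consequently, among closed curves of a given taxicab length the
greatest volume is attained by the Petrie polygons of a coordinate cube, and only
by them.
\end{claim}

Theorem 2 is the closed counterpart of a theorem on connected systems of cubes,
conjectured by Bezdek, Bra{\ss} and Harborth \cite{bbh} and proved by Kurz
\cite{kur}.

The proof of Theorem 1 rests on a simple idea. Add time as one more coordinate.
The curve opens up into an arc, and its closedness becomes a long vertical chord
in the convex hull of this arc. As a result, the volume is estimated by the mean
volume of a simplex whose vertices are tangent vectors of the curve.

\section{The convex hull of an arc and the zonoid of its velocities}

Let $\mu$ be a finite measure with compact support in $\R^m$. Its {\it zonoid} is
the convex set
$$
Z(\mu)=\Big\{\int f(\xi)\,\xi\,d\mu(\xi)\ :\ 0\le f\le1\Big\}.
$$
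We use two classical facts, see \cite[Sections 5.3 and 7.2]{schn}.
First, the mixed volume of $m$ zonoids is
\begin{equation}
W(Z(\mu_1),\dots,Z(\mu_m))=\frac1{m!}\int|\det(\xi_1,\dots,\xi_m)|\,
d\mu_1(\xi_1)\cdots d\mu_m(\xi_m).
\label{mix}
\end{equation}
When all the measures coincide, this is the volume of the zonoid.
Second, any two compact convex sets satisfy Minkowski's inequality
\begin{equation}
W(Z,M,\dots,M)^m\ge\vol Z\,(\vol M)^{m-1}.
\label{min}
\end{equation}

Denote by $K|v^\perp$ the orthogonal projection of a set $K$ along a vector $v$.

\begin{claim}{Lemma 1.1}
Let $K\subset\R^m$ be a convex polytope, $p\in K$ and $v\ne0$. Then
$$
\vol\conv(K\cup\{p+v\})\le\vol K+\frac{|v|}{m}\vol_{m-1}(K|v^\perp).
$$
\end{claim}

{\bf Proof}. By continuity we may assume that $K$ has interior points.
The new hull consists of $K$ and of the pyramids with apex $p+v$ over the facets
visible from this point. Let $F$ be such a facet and $n_F$ its outer unit normal.
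Since $p\in K$, the height of the pyramid is at most $\langle v,n_F\rangle$.
The sum of $\langle v,n_F\rangle\vol_{m-1}F$ over all facets with
$\langle v,n_F\rangle>0$ equals $|v|\vol_{m-1}(K|v^\perp)$. This gives the
estimate.

\medskip

The next inequality is due to Tilli \cite{til}; a similar induction is used in
\cite{kur}. We include the short proof.

\begin{claim}{Lemma 1.2}
Let $\Gamma:[0,1]\to\R^m$ be a Lipschitz arc, and let $\mu$ be the image of the
Lebesgue measure under $t\mapsto\dot\Gamma(t)$. Then
$$
\vol\conv\Gamma\le\frac1{m!}\vol Z(\mu).
$$
\end{claim}

{\bf Proof}. First let $P$ be a polygonal arc with sides $v_1,\dots,v_N$.
We claim that
\begin{equation}
m!\,\vol\conv P\le\sum_{i_1<\dots<i_m}|\det(v_{i_1},\dots,v_{i_m})|.
\label{pol}
\end{equation}
This is clear if $m=1$ or $N=0$. Argue by induction on $m$ and on $N$.
Let $K$ be the hull of the first $N-1$ sides. By Lemma 1.1, the last side
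increases the left hand side by at most
$(m-1)!\,|v_N|\vol_{m-1}(K|v_N^\perp)$. The set $K|v_N^\perp$ is the hull of the
projected arc. By (\ref{pol}) in dimension $m-1$, the increment is at most the sum
of those terms on the right that contain $v_N$. This proves (\ref{pol}).

Now inscribe $P$ in $\Gamma$. Its sides are integrals of $\dot\Gamma$ over
disjoint intervals. By multilinearity, the sum in (\ref{pol}) is at most
$$
\frac1{m!}\int_{[0,1]^m}|\det(\dot\Gamma(t_1),\dots,\dot\Gamma(t_m))|\,dt
=\vol Z(\mu).
$$
Refining $P$, we obtain the lemma.

\section{The graph of a closed curve and the simplices of tangent vectors}

Let $\gamma:[0,1]\to\R^d$ be a Lipschitz curve with $\gamma(0)=\gamma(1)$.
Consider its graph
$$
\Gamma(t)=(t,\gamma(t))\in\R\times\R^d,
$$
and call the direction of the first factor vertical.

\begin{claim}{Lemma 2.1}
$\quad\vol_d\conv\gamma\le(d+1)\vol_{d+1}\conv\Gamma$.
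\end{claim}

{\bf Proof}. The set $\conv\Gamma$ projects onto $K=\conv\gamma$. Let $\tau(x)$
be the length of its vertical chord over $x\in K$. The function $\tau$ is concave
and nonnegative. Since the curve is closed, both ends of $\Gamma$ lie over the
point $\gamma(0)$, so $\tau(\gamma(0))=1$. Hence the region under the graph of
$\tau$ contains a cone of height $1$ with base $K$. Therefore
$\vol\conv\Gamma=\int_K\tau\ge\vol K/(d+1)$.

\medskip

This is the simplest case of the Rogers--Shephard inequality between a section
and a projection of a convex body \cite{rs1}.

Denote by $[u_0,\dots,u_d]$ the simplex in $\R^d$ with vertices $u_0,\dots,u_d$.

\begin{claim}{Theorem 2.2}
Let $\gamma:[0,1]\to\R^d$ be a closed Lipschitz curve, and let $\mu$ be the image
of the Lebesgue measure under $t\mapsto(1,\dot\gamma(t))$. Then
$$
\vol\conv\gamma\le\frac1{d!}\vol_{d+1}Z(\mu)
=\frac1{(d+1)!}\int_{[0,1]^{d+1}}\vol\,[\dot\gamma(t_0),\dots,\dot\gamma(t_d)]\,dt.
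$$
\end{claim}

{\bf Proof}. The inequality follows from Lemma 2.1 and Lemma 1.2 with $m=d+1$.
The equality follows from (\ref{mix}), because the determinant of the vectors
$(1,u_0),\dots,(1,u_d)$ is $\pm\, d!\,\vol\,[u_0,\dots,u_d]$.

\medskip

In statistics, $Z(\mu)$ is called the lift zonoid of the random vector
$\dot\gamma$, see \cite{km}.

{\bf Example}. Consider a Petrie polygon with sides $\pm e_1,\dots,\pm e_d$, and
place the origin at its center. The vertices are $\pm q_1,\dots,\pm q_d$, where
$$
q_j=\tfrac12(e_1+\dots+e_j-e_{j+1}-\dots-e_d).
$$
Since $q_j-q_{j-1}=e_j$, we have $|\det(q_1,\dots,q_d)|=1/2$. Thus the hull is an
affine cross-polytope of volume $2^{d-1}/d!$.

Traverse the polygon with constant speed. Then $Z(\mu)$ is the sum of the
segments spanned by the $2d$ vectors $(1/(2d),\pm e_i)$. An independent set of
$d+1$ such vectors contains both vectors for one index $i$, and one vector for
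each of the other indices. There are $d\,2^{d-1}$ such sets, each with
determinant $\pm1/d$. So $\vol Z(\mu)=2^{d-1}$. We see that {\it the constant in
Theorem 2.2 is sharp in every dimension}.

\section{Closed curves of a given Euclidean length}

We now prove Theorem 1. Assume that $L=1$ and parametrize the curve by arc
length. Then the measure $\mu$ of Theorem 2.2 is a probability measure on the
sphere $\{1\}\times S^2\subset\R^4$. Let $\sigma$ be the uniform probability
measure on this sphere, and put $M=Z(\sigma)$.

\begin{claim}{Lemma 3.1}
$\quad\vol M=\pi/105$.
\end{claim}

{\bf Proof}. The section of $M$ at the height $s\in[0,1]$ consists of the vectors
$\int f(u)\,u\,d\sigma$, where $u$ runs over $S^2$, $0\le f\le1$ and
$\int f\,d\sigma=s$. It is convex and invariant under rotations, hence it is a
ball. Its radius is the maximum of $\int f(u)\,u_3\,d\sigma$. The maximum is
attained when $f$ is the indicator of the polar cap of measure $s$. By the theorem
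of Archimedes, $u_3$ is uniformly distributed on $[-1,1]$, so the radius equals
$$
\frac12\int_{1-2s}^1z\,dz=s(1-s).
$$
Therefore
$$
\vol M=\frac{4\pi}3\int_0^1s^3(1-s)^3\,ds=\frac{4\pi}{3\cdot140}=\frac\pi{105}.
$$

\begin{claim}{Lemma 3.2}
For every probability measure $\mu$ on $\{1\}\times S^2$ one has
$\vol Z(\mu)\le\vol M$.
\end{claim}

{\bf Proof}. The function
$$
\xi\mapsto\frac1{4!}\int|\det(\xi,\xi_1,\xi_2,\xi_3)|\,
d\sigma(\xi_1)\,d\sigma(\xi_2)\,d\sigma(\xi_3)
$$
is invariant under rotations, so it is constant on the sphere. Its integrals with
respect to $\mu$ and to $\sigma$ are therefore equal. By (\ref{mix}), this says
that $W(Z(\mu),M,M,M)=\vol M$. Now (\ref{min}) reads
$(\vol M)^4\ge\vol Z(\mu)\,(\vol M)^3$, as required.

\medskip

Theorem 2.2 and the two lemmas give
$$
V\le\frac1{3!}\cdot\frac\pi{105}=\frac\pi{630}.
$$
This is the first statement of Theorem 1. The second one is provided by the
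following curve, which has the symmetries considered by Melzak.

{\bf Example}. Let $0\le t\le2\pi$ and
$$
x=\cos t-\tfrac1{10}\cos3t,\qquad y=\sin t+\tfrac1{10}\sin3t,\qquad
z=\tfrac12\cos2t.
$$
The points with parameters $\pm t$ and $\pi\pm t$ are the vertices of a
horizontal rectangle of area $4|xy|$, and
$$
xy=\tfrac35\sin2t-\tfrac1{200}\sin6t.
$$
The height of this rectangle is monotone on $[0,\pi/2]$. Hence
$$
V\ge\int_0^{\pi/2}4xy\,\sin2t\,dt=\frac{3\pi}5.
$$
The mean square of the speed is $1+\frac9{100}+\frac12=1.59$, so
$L\le2\pi\sqrt{1.59}$. Thus
$$
\frac{L^3}V\le\frac{40\pi^2}3\,(1.59)^{3/2}=263.8\ldots
$$
Theorem 1 is proved.

{\bf Remark}. In the plane the same argument gives sections of radius
$\frac1\pi\sin\pi s$, and hence the sharp bound $L^2/(4\pi)$ for the area of the
convex hull.

{\bf Remark}. It is essential to pass to the graph. Suppose that a space curve of
unit length has uniformly distributed tangent vectors. Then the zonoid of its
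velocities is a ball of radius $1/4$, and Lemma 1.2, applied to the curve itself,
gives only $V\le\pi/288$.

\section{Closed curves of a given taxicab length and Petrie polygons}

In the proof of Theorem 2 we first consider the simplest curves. Call a closed
polygon in $\R^d$ {\it elementary} if its sides are the $2d$ vectors
$\pm e_1,\dots,\pm e_d$, each taken once, in some cyclic order.

\begin{claim}{Lemma 4.1}
The convex hull $K$ of an elementary polygon satisfies $d!\,\vol K\le2^{d-1}$.
Equality holds if and only if the polygon is a Petrie polygon.
\end{claim}

{\bf Proof}. Use induction on $d$; the case $d=1$ is trivial.
Let $d\ge2$ and fix an index $k$. Remove the side $e_k$ and the side that follows
it. The remaining arc $P$ contains all the vertices except the end of the side
$e_k$. The sum (\ref{pol}) for $P$ equals $0$ if the removed sides are parallel,
and $2^{d-2}$ otherwise. By Lemma 1.1,
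$$
d!\,\vol K\le2^{d-2}+(d-1)!\,\vol_{d-1}(K|e_k^\perp).
$$
The projection of the polygon along $e_k$ is elementary, so the last term is at
most $2^{d-2}$. This proves the inequality.

An elementary polygon is a Petrie polygon exactly when, for all $i\ne j$, the pair
of sides $\pm e_i$ separates the pair $\pm e_j$ in the cyclic order. For such
polygons equality was checked in Section 2. If $d=2$ and the two pairs do not
separate each other, then $K$ is a triangle of area $1/2$, and the inequality is
strict. If $d\ge3$, equality forces equality for the projection along every $e_k$.
Choosing $k\ne i,j$, we see by induction that the pair $\pm e_i$ separates the
pair $\pm e_j$. This completes the proof.

\medskip

Given bounded functions $f_1,\dots,f_d$ on the circle, denote by
$V(f_1,\dots,f_d)$ the volume of the convex hull of the image of the map
$(f_1,\dots,f_d)$. This volume is a seminorm in each argument, a fact that goes
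back to Rogers and Shephard \cite{rs2}. We need it in the following pointwise form.

Let $K'$ be the convex hull of the image of $g=(f_2,\dots,f_d)$. For $y\in K'$
put
\begin{equation}
\lambda_f(y)=\sup\Big(\int f\,d\alpha-\int f\,d\beta\Big),
\label{ch}
\end{equation}
where $\alpha$ and $\beta$ run over the finitely supported probability measures
on the circle with $\int g\,d\alpha=\int g\,d\beta=y$. This is the length of the
chord over $y$ in the convex hull of the image of $(f,g)$. Hence $\lambda_f$ is
concave on $K'$, and
$$
V(f,f_2,\dots,f_d)=\int_{K'}\lambda_f(y)\,dy.
$$
By (\ref{ch}), $\lambda_f(y)$ is a supremum of linear functionals of $f$ that
vanish on constants.

{\bf Proof of the inequality in Theorem 2}. Let $x_1,\dots,x_d$ be the
coordinates of the curve, and put $a_i=\ell_i/2$. We may assume that all $a_i>0$.

For almost every $c\in(\min x_i,\max x_i)$ the set $\{x_i>c\}$ consists of a
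finite number $N_i(c)$ of open arcs. By Banach's formula for the total variation,
$\int N_i(c)\,dc=a_i$. Choose $c$ at random with density $N_i(c)/a_i$, and then
choose one of these arcs, all with equal probabilities. We obtain a random arc
$A_i$ such that, at every point of the circle,
$$
x_i=\min x_i+a_i\,\E\,\one_{A_i}.
$$
Take $A_1,\dots,A_d$ independent. A fixed point can be an endpoint of $A_i$ for
only one value of $c$. Hence the $2d$ endpoints are almost surely distinct.
In that case the image of $(\one_{A_1},\dots,\one_{A_d})$ is the set of vertices
of an elementary polygon.

Whatever the other $d-1$ functions are, (\ref{ch}) gives
\begin{equation}
\lambda_{x_1}(y)\le a_1\,\E\,\lambda_{\one_{A_1}}(y),
\label{jen}
\end{equation}
and the same holds for every other coordinate. Integrate these inequalities,
treating the coordinates one at a time, and apply Lemma 4.1:
\begin{equation}
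\begin{aligned}
V(x_1,\dots,x_d)&\le a_2\cdots a_d\;\E\,V(x_1,\one_{A_2},\dots,\one_{A_d})\\
&\le a_1\cdots a_d\;\E\,V(\one_{A_1},\dots,\one_{A_d})\\
&\le a_1\cdots a_d\,\frac{2^{d-1}}{d!}=\frac{\ell_1\cdots\ell_d}{2\cdot d!}.
\end{aligned}
\label{chain}
\end{equation}

{\bf The case of equality}. Petrie polygons give equality, by the example in
Section 2 and a rescaling of the axes.

Conversely, suppose that equality holds throughout (\ref{chain}). By Lemma 4.1,
the random elementary polygon is almost surely a Petrie polygon. Fix
$A_2,\dots,A_d$ outside a suitable null set. Their endpoints divide the circle
into $2d-2$ arcs. The set $K'$ is an affine cross-polytope whose vertices
correspond to these arcs, and opposite vertices correspond to opposite arcs.
Let $y_0$ be the center of $K'$.

Both sides of (\ref{jen}) are concave functions on $K'$, and their integrals are
equal. Hence they agree at the interior point $y_0$. Almost surely the endpoints
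of $A_1$ lie inside two opposite arcs. Then $\one_{A_1}$ takes both values $0$ and
$1$ on each of these arcs, and so $\lambda_{\one_{A_1}}(y_0)=1$. Therefore
$$
\lambda_{x_1}(y_0)=a_1.
$$

On the other hand, $\lambda_{x_1}(y_0)\le\max x_1-\min x_1\le a_1$, so both of
these inequalities are equalities. A measure on the vertices of $K'$ with
barycenter $y_0$ gives equal weights to opposite vertices. Thus, by (\ref{ch}),
$x_1$ attains its maximum on the closures of two opposite arcs, and likewise its
minimum. The two pairs of arcs coincide: otherwise they would separate each
other, and the total variation of $x_1$ would be at least $4a_1$.

So $x_1$ passes from its minimum to its maximum on one of the $2d-2$ arcs, and back
on the opposite one. This exhausts its total variation. It follows that the set
$\{\min x_1<x_1<\max x_1\}$ consists of two open arcs $I_1^+$ and $I_1^-$, that
$x_1$ is monotone on each of them, and that they contain no endpoints of
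$A_2,\dots,A_d$.

The arcs $I_1^\pm$ do not depend on the random choices. Since the endpoints of
$A_j$ almost surely avoid them, each function $x_j$ with $j\ne1$ is constant on
$I_1^+$ and on $I_1^-$. The same argument applies to every coordinate and gives
arcs $I_i^\pm$.

These $2d$ arcs are disjoint. Indeed, suppose that an arc $I$ with index $i$ meets
an arc $J$ with index $j\ne i$. Then $x_i$ is constant on $J$, with a value strictly
between its minimum and maximum. Hence $J\subset I$. But then $x_j$ is constant on
$J$, which is false.

Thus the curve is a polygon with sides $\pm a_ie_i$, each taken once. Rescaling
the axes and applying Lemma 4.1, we conclude that it is a Petrie polygon.
The last statement of Theorem 2 follows from the inequality between the
arithmetic and geometric means. Theorem 2 is proved.

\section{Rings of cubes}

A {\it ring} is a cyclic sequence of distinct cells of the unit cubic lattice in
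$\R^d$ in which consecutive cells share a facet. The number of cells in a ring is
even. Denote by $s_k$ the $k$-th elementary symmetric polynomial.

\begin{claim}{Proposition 5.1}
Let $d\ge2$ and $n\ge2$. Write $n=n_1+\dots+n_d$, where the integers $n_i$ differ
by at most $1$. The greatest volume of the convex hull of a ring of $2n$ cubes
equals
$$
1+\sum_{k=1}^d\frac{2^{k-1}}{k!}\,s_k(n_1,\dots,n_d).
$$
\end{claim}

{\bf Proof}. The centers of the cubes form a closed lattice polygon. For this
polygon $\ell_i=2a_i$, where $a_i$ are nonnegative integers with sum $n$.
Let $K$ be its convex hull. The hull of the ring is a translate of $K+[0,1]^d$.
Adding the $d$ unit segments to $K$ one at a time, we find that its volume is the
sum of the volumes of the projections of $K$ to all coordinate subspaces; the zero
subspace contributes $1$.

Apply Theorem 2 to each projection (in dimension $1$ the inequality is obvious).
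The volume is at most
$$
1+\sum_{k=1}^d\frac{2^{k-1}}{k!}\,s_k(a_1,\dots,a_d).
$$
If $a_i\ge a_j+2$, then replacing $a_i,a_j$ by $a_i-1,a_j+1$ does not decrease any
$s_k$. This gives the upper bound.

Finally, consider the polygon with consecutive sides
$$
n_1e_1,\dots,n_de_d,-n_1e_1,\dots,-n_de_d.
$$
It is simple, since at least two of the $n_i$ are positive, so it defines a ring.
All its coordinate projections are polygons of the same form, and they give
equality simultaneously. Hence the bound is attained.

\end{document}
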